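\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{\bf\Large Two eigenvalues of triangle-free graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}
\small\noindent{\bf Abstract:}
Lin, Ning and Wu [Combin. Probab. Comput. 30 (2021) 258--270] proved
that the two largest eigenvalues of a triangle-free graph with $m$ edges
and at least three vertices satisfy $\la_1^2+\la_2^2\le m$, and they found
the extremal graphs. Their proof rests on majorization, and a simpler one
by Nikiforov rests on compactness and smoothing. We show that no
auxiliary inequality is needed: it is enough to sum over the spectrum one
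cubic polynomial, whose turning points are $0$ and the second smallest
eigenvalue. We derive the extremal graphs directly, without quoting the
classification used in both earlier proofs. The same cubic gives a short
proof that $\la_1\le\sqrt{m-1}$ for non-bipartite triangle-free graphs,
including the case of equality.
\end{minipage}
\end{center}

\section{Introduction}

The eigenvalues of a graph determine its numbers of edges and triangles,
so forbidding triangles restricts the spectrum. This note concerns a sharp
restriction of this kind. All graphs are finite and simple. For a graph $G$
with $n$ vertices and $m$ edges, we write $\la_1\ge\cdots\ge\la_n$ for the
eigenvalues of its adjacency matrix $A(G)$, and $t(G)$ for its number of
triangles.

In 1970, Nosal \cite{No} showed that $\la_1^2\le m$ when $G$ is
triangle-free. Nikiforov \cite{N02} extended this to
$\la_1^2\le 2(1-1/r)m$ for $K_{r+1}$-free graphs. Five years later,
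Bollob\'as and Nikiforov proposed that the bound leaves room for a second
eigenvalue.

\begin{conj}[\cite{BN}]\label{Conj-BN}
Every $K_{r+1}$-free graph with $n\ge r+1$ vertices and $m$ edges satisfies
$\la_1^2+\la_2^2\le 2(1-1/r)m$.
\end{conj}

Lin, Ning and Wu \cite{LNW} settled the case $r=2$. In 2026, Coutinho, Liu,
Spier, Tang and Zhang proved the whole conjecture by means of completely
positive matrices. For an account we refer to Zhang and Yuan \cite{ZY},
who determine all cases of equality and quote \cite{LNW} for the
triangle-free ones.

A \emph{blow-up} of a graph $H$ has an independent set $I_v$ for each
vertex $v$ of $H$, with $I_u$ completely joined to $I_v$ when $uv\in E(H)$,
and has no other edges. The sets $I_v$ are disjoint and may be empty. The
path with $k$ vertices is $P_k$, and $2P_2$ consists of two disjoint edges.
Our purpose is to give a short proof of the main theorem of \cite{LNW}.

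\begin{theorem}[{\cite[Theorem 1.2]{LNW}}]\label{Thm-main}
If $G$ has $n\ge3$ vertices, $m$ edges and no triangle, then
$$\la_1^2+\la_2^2\le m.$$
The graphs attaining the bound are exactly the blow-ups of the members of
$\mathcal G=\{P_2\cup K_1,\ 2P_2\cup K_1,\ P_4\cup K_1,\ P_5\cup K_1\}$.
\end{theorem}

The proof in \cite{LNW} compares $p$-norms under weak majorization, using
doubly substochastic matrices and Minkowski's inequality. The simplest
earlier proof that we know is due to Nikiforov \cite{N21}. He obtains the
required norm inequality by taking a maximizer on a compact set and
perturbing two of its coordinates. For the extremal graphs, both proofs
quote Oboudi's classification \cite{O} of bipartite graphs of small rank.

Like these proofs, ours starts from $\sum\la_i^2=2m$ and $\sum\la_i^3=0$.
We replace the norm inequality by reading off where the polynomial
$$f(x)=2x^3-3\la_{n-1}x^2$$
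increases and decreases. The idea of summing a cubic over the spectrum
appears in Ning and Zhai \cite{NZ}, who used $x^2(x+\la_1)$ to count
triangles. What is new here, as far as we know, is to place a turning point
at $\la_{n-1}$. With this choice the spectrum can be compared term by term
with that of an extremal graph.

The same polynomial also shortens the proof of the second theorem of
\cite{LNW}, a result later sharpened by Zhai and Shu \cite{ZS}.

\begin{theorem}[{\cite[Theorem 1.3]{LNW}}]\label{Thm-size}
If $G$ is triangle-free and not bipartite, then either $\la_1^2<m-1$ or
$G\cong C_5\cup(n-5)K_1$.
\end{theorem}

\section{The Bollob\'as--Nikiforov inequality for triangle-free graphs}

We use three textbook facts (see \cite{BH}). None of them requires $G$ to be
connected.
\begin{itemize}
\item[(F1)] $\sum_i\la_i^2=2m$, $\sum_i\la_i^3=6t(G)$, and $\la_n\ge-\la_1$.
\item[(F2)] $G$ is bipartite if and only if $\la_i=-\la_{n+1-i}$ for all $i$.
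\item[(F3)] (Interlacing.) If $H$ is an induced subgraph of $G$ with $h$
vertices, then $\la_i(G)\ge\la_i(H)\ge\la_{n-h+i}(G)$ for $1\le i\le h$.
\end{itemize}

The next lemma is needed only to name the extremal graphs. The result is
due to Oboudi \cite{O}, and we give a direct proof.

\begin{lemma}\label{Le-rank}
A graph $G$ is bipartite with $\rank A(G)\le4$ if and only if it is a
blow-up of a member of $\mathcal G$.
\end{lemma}

\begin{proof}
We may assume that $G$ is bipartite and has an edge. Write
$A(G)=\left(\begin{smallmatrix}0&B\\B^T&0\end{smallmatrix}\right)$, so that
$\rank A(G)=2\rank B$. A blow-up of a member of $\mathcal G$ has a side with
at most two distinct nonempty neighborhoods, and hence has $\rank B\le2$.

Conversely, let $\rank B\le2$, and let $p,q$ be rows of $B$, possibly equal,
that span its row space. Column $j$ is determined by the pair $(p_j,q_j)$,
and is zero if this pair is $(0,0)$. So if one of the pairs $(1,0)$,
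$(0,1)$, $(1,1)$ does not occur, then $B$ has at most two distinct nonzero
columns. If all three occur, then any row $\alpha p+\beta q$ has $\alpha$,
$\beta$ and $\alpha+\beta$ among its entries. These lie in $\{0,1\}$, so
the row is $0$, $p$ or $q$.

In both cases, one side of $G$ has at most two distinct nonempty
neighborhoods. If it has just one, then $G$ is a blow-up of $P_2\cup K_1$.
Otherwise call them $N_1,N_2$, and let $X_k$ be the set of vertices with
neighborhood $N_k$. The sets
$$N_1\setminus N_2,\quad X_1,\quad N_1\cap N_2,\quad X_2,\quad N_2\setminus N_1$$
form, in this order, a blow-up of $P_5$, and all other vertices are
isolated. On discarding empty sets, the path becomes $2P_2$ if $N_1,N_2$ are
disjoint, becomes $P_4$ if they are nested, and remains $P_5$ otherwise.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Thm-main}.}
Since $G$ has two nonadjacent vertices, (F3) gives $\la_2\ge0\ge\la_{n-1}$.
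Adding an isolated vertex therefore affects neither assertion, and we may
assume $n\ge4$. Put
$$s=-\la_{n-1}\ge0,\qquad f(x)=2x^3+3sx^2.$$
As $f'(x)=6x(x+s)$, the function $f$ strictly increases on $(-\infty,-s]$,
strictly decreases on $[-s,0]$, and strictly increases on $[0,\infty)$.
Hence, for $3\le i\le n-2$,
\begin{equation}\label{eq-terms}
\begin{aligned}
f(\la_n)&\ge f(-\la_1), &&\text{since } -\la_1\le\la_n\le-s,\\
f(\la_{n-1})&\ge f(-\la_2), &&\text{since $-s$ maximizes $f$ on $(-\infty,0]$},\\
f(\la_i)&\ge f(0)=0, &&\text{since $0$ minimizes $f$ on $[-s,\infty)$}.
\end{aligned}
\end{equation}
Each inequality is strict unless its two arguments coincide, and this is
true also for $s=0$. By (F1) and $f(x)+f(-x)=6sx^2$, summing gives
\begin{equation}\label{eq-sum}
6sm=\sum_{i=1}^nf(\la_i)\ge f(\la_1)+f(\la_2)+f(-\la_2)+f(-\la_1)
=6s(\la_1^2+\la_2^2).
\end{equation}
If (\ref{eq-sum}) is strict, then $s>0$ and $\la_1^2+\la_2^2<m$. If not,
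then equality holds throughout (\ref{eq-terms}), so the spectrum is
\begin{equation}\label{eq-spec}
\la_1,\ \la_2,\ 0,\ \ldots,\ 0,\ -\la_2,\ -\la_1,
\end{equation}
and for any such spectrum $\sum_i\la_i^2=2m$ reads $\la_1^2+\la_2^2=m$.

Thus the bound holds, with equality exactly when the spectrum has the form
(\ref{eq-spec}). By (F2), this means that $G$ is bipartite and
$\rank A(G)\le4$, and Lemma \ref{Le-rank} identifies these graphs.
{\hfill$\Box$}

\section{Proof of Theorem \ref{Thm-size}}

We begin, as in \cite{LNW}, by reducing to a $5$-cycle with one more vertex
attached. We then insert interlacing bounds into a sum of cubics, in the
manner of Ning and Zhai \cite{NZ} and of Li and Peng \cite{LP}. With our
cubic, no further structure of $G$ has to be determined.

\medskip
\noindent{\bf Proof of Theorem \ref{Thm-size}.}
Since $G$ is not bipartite, Theorem \ref{Thm-main} gives
$\la_1^2<m-\la_2^2$. An induced $2P_2$ forces $\la_2\ge1$ by (F3), so we may
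assume that there is none. A shortest odd cycle $C$ is induced, and a
cycle of length at least $7$ contains an induced $2P_2$. Hence $C$ is a
$5$-cycle $u_1u_2u_3u_4u_5u_1$.

Suppose that $G$ has an edge not in $C$. Then some vertex $v$ outside $C$
has a neighbor on $C$, for otherwise that edge and $u_1u_2$ would induce
$2P_2$. Say $vu_1\in E(G)$. As $G$ is triangle-free, $v$ is adjacent to
neither of $u_2,u_5$ and to at most one of $u_3,u_4$. As $vu_1$ and $u_3u_4$
do not induce $2P_2$, it is adjacent to exactly one of $u_3,u_4$. So
$V(C)\cup\{v\}$ induces $K_{2,3}$ with one edge subdivided, a graph with
characteristic polynomial
$$x(x^2+x-1)(x^3-x^2-5x+4).$$
The quadratic factor has roots $(-1\pm\sqrt5)/2$. The cubic factor is
positive at $-2$ and at $3/4$ and negative at $1$, so it has one root in
each of $(-\infty,-2)$, $(3/4,1)$ and $(1,\infty)$. By (F3),
$$\la_2>\tfrac34,\qquad \la_3>\tfrac35,\qquad s=-\la_{n-1}>\tfrac85.$$

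Now return to the identity $6sm=\sum_if(\la_i)$. Keep the terms $f(\la_2)$,
$f(\la_3)$ and $f(\la_{n-1})=s^3$, and apply (\ref{eq-terms}) to $\la_n$ and
to $\la_4,\ldots,\la_{n-2}$. This yields
$$6s(m-\la_1^2)\ge s^3+f(\tfrac34)+f(\tfrac35)>s^3+\tfrac{11}4s+\tfrac54>6s.$$
The last step holds because $x^3-\frac{13}4x+\frac54$ equals $0.146$ at
$x=8/5$ and increases from there on. Therefore $m-\la_1^2>1$.
{\hfill$\Box$}

\section{Concluding remarks}

We end with three comments on the reach of the method.

\begin{itemize}
\item The inequalities (\ref{eq-terms}) hold for every non-complete graph
with $n\ge4$, and in general $\sum_if(\la_i)=12t(G)+6sm$. Every such graph
therefore satisfies
$$t(G)\ge\tfrac12|\la_{n-1}|\,(\la_1^2+\la_2^2-m).$$
Kumar and Pragada \cite{KP} used majorization to obtain a different bound
of this type, namely $\la_1^2+\la_2^2\le m+(3t(G))^{2/3}$ for $m\ge2$.

\item Li, Sun and Yu \cite{LSY} proved, again by majorization, that
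$\la_1^{2k}+\la_2^{2k}\le\frac12\sum_i\la_i^{2k}$ if $n\ge2k+1$ and $G$ has
no odd cycle of length at most $2k+1$. The extremal graphs are those of
Theorem \ref{Thm-main}. Our proof gives their theorem on taking
$$f(x)=2kx^{2k+1}+(2k+1)sx^{2k}.$$
Indeed, $\sum_i\la_i^{2k+1}=0$ for these graphs, and
$f'(x)=2k(2k+1)x^{2k-1}(x+s)$ has the same signs as before.

\item We do not know whether an equally short argument exists for the
cases $r\ge3$ of Conjecture \ref{Conj-BN}, where $\sum_i\la_i^3$ need not
vanish. The remaining theorem of the introduction of \cite{LNW}, which
bounds $\la_1$ in terms of $n$, is proved there independently of
Theorem \ref{Thm-main} and is not treated here.
\end{itemize}

\end{document}
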